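# Torsion-free subcategories of semi-abelian categories: correcting and sharpening the Gran–Lack theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gran and Lack state that four conditions describing semi-localizations of semi-abelian categories are equivalent. We show that they are pairwise inequivalent, even for locally finitely presentable categories. We find the missing axiom, which is necessary and sufficient for the exact completion to be semi-abelian, and prove that it holds for all topological semi-abelian algebras. We also determine what the original axioms do characterize.

## 1. Known and new results

A *cover* is a regular epimorphism, and Eq(f) is the kernel pair of f. A category is *homological* if it is pointed, regular and protomodular. It is *semi-abelian* if it is also exact and has binary coproducts. A *semi-localization* is a full reflective subcategory whose reflector preserves pullbacks of units along morphisms of the subcategory.

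Consider the following conditions on a category 𝒳.

- **(A)** 𝒳 is homological, has binary coproducts, and has pullback-stable coequalizers of equivalence relations.
- **(B)** 𝒳 is a semi-localization of a semi-abelian category.
- **(C)** 𝒳 is a torsion-free subcategory of a semi-abelian category.
- **(D)** 𝒳 is regular, its exact completion $\mathcal X_{\rm ex/reg}$ is semi-abelian, and 𝒳 is a semi-localization of it.

Rump [Ru] characterized the torsion-free subcategories of abelian categories. Mantovani [Ma] characterized the semi-localizations of exact categories, and Gran and Lack [GL] those of exact protomodular categories. Gran [Gr] treated semi-abelian exact completions with enough projectives.

The strongest statement I know in the semi-abelian case is the main theorem of [GL], Theorems 5.3 and 5.6. It asserts that (A)–(D) are equivalent. (All references to [GL] are to the arXiv text.) It is quoted, and applied to topological algebras, in [DA].

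The implications (D)⇒(C)⇒(B)⇒(A) are correct. However, the proof of (A)⇒(D) treats a coproduct in 𝒳 as a coproduct in $\mathcal X_{\rm ex/reg}$. This fails already for reduced commutative rings, whose exact completion consists of all commutative rings: $\mathbb F_2\otimes\mathbb Z[i]$ is not reduced. Our first result shows that the statement itself must change.

**Theorem 1.** *There are locally finitely presentable categories 𝒳₁, 𝒳₂, 𝒳₃ such that:*

1. *𝒳₁ satisfies (A), but has no faithful right adjoint functor to any semi-abelian category. In particular (B) fails.*
2. *𝒳₂ satisfies (B) but not (C).*
3. *𝒳₃ satisfies (C), for a hereditary torsion theory, but not (D).*

To state the missing axiom, let 𝒳 be a regular Mal'tsev category with binary coproducts. For covers p: X→A and q: Y→B, let Θ(p,q) be the image of

$$\mathrm{Eq}(p)+\mathrm{Eq}(q)\longrightarrow (X+Y)\times(X+Y).$$

This relation is reflexive, hence an equivalence relation.

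- **(S)** Any two objects A, B have covers p: X→A and q: Y→B such that Eq(p′+q′) ≤ Θ(pp′,qq′) for all covers p′: X′→X and q′: Y′→Y.

This is a first-order condition on 𝒳 alone. In an additive category it holds with p and q identities.

**Theorem 2.**

1. *Let 𝒳 be regular Mal'tsev with binary coproducts. Then $\mathcal X_{\rm ex/reg}$ has binary coproducts if and only if (S) holds.*
2. *For any category 𝒳 the following are equivalent: (A) and (S) hold; (D) holds; 𝒳 is a torsion-free subcategory of a semi-abelian category in which every object is a quotient of a torsion-free one.*
3. *Suppose 𝒳 is complete and well-powered, and products of covers are covers. Then these conditions hold if and only if 𝒳 is a torsion-free subcategory of some well-powered semi-abelian category.*

**Theorem 3.** *Let 𝒳 be regular Mal'tsev with binary coproducts. Then (S) holds, so that (A)–(D) are equivalent, in each of these cases:*

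1. *𝒳 has enough regular projectives.*
2. *𝒳 is locally presentable and products of covers are covers.*
3. *𝒳 is a full subcategory, closed under products and subobjects, of the topological models of a one-sorted finitary semi-abelian theory.*

*In particular, topological groups and Hausdorff groups have semi-abelian exact completions.*

Case 1 is essentially the argument of [Gr]. The conclusion for topological algebras was previously deduced from the false implication (A)⇒(D).

**Theorem 4.** *A small category satisfies (A) if and only if it is equivalent to a full subcategory, closed under finite limits and finite colimits, of a category satisfying (D).*

I do not obtain intrinsic characterizations of (B) or (C) for arbitrary categories. The example 𝒳₁ shows that no such characterization can use only axioms that, like (A), pass to full subcategories closed under finite limits and finite colimits.

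## 2. Facts used

None of the following depends on the faulty step.

**(E1)** For regular 𝒳, the category $\mathcal E=\mathcal X_{\rm ex/reg}$ is characterized as follows. It is exact, it contains 𝒳 as a full subcategory closed under finite products and subobjects, and each of its objects is a quotient of an object of 𝒳. The inclusion preserves covers [GL, 2.2–2.3]. Hence, if 𝒳 is full and closed under finite products and subobjects in any exact category, the quotients of its objects form a copy of ℰ.

**(E2)** If 𝒳 is Mal'tsev, protomodular or pointed, so is ℰ [GL, 3.7, 5.2, and the zero-object argument in 5.3].

**(E3)** A finitely complete 𝒳 has stable coequalizers of equivalence relations if and only if it is a semi-localization of an exact category. In that case it is regular and a semi-localization of ℰ [Ma; GL, 3.3].

**(E4)** The torsion-free subcategories of a homological category are the semi-localizations whose units are covers. They are closed under subobjects [BG].

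Homological categories are Mal'tsev and have the following properties [BB].

- **(H1)** The kernel and a section of a split epimorphism are jointly extremally epic. For pointed finitely complete categories this is equivalent to protomodularity.
- **(H2)** Every cover is the cokernel of its kernel.
- **(H3)** If a morphism of short exact sequences is invertible on kernels, its right-hand square is a pullback.

## 3. Proof of Theorem 1

### 3.1 The categories

Let 𝒲 be the following variety of four-sorted algebras w=(G,N,Z,V).

- G is a nilpotent group of class at most 2.
- N and Z are 𝔽₃-vector spaces, with a linear map ∂: N→Z.
- V is an 𝔽₂-vector space with a linear action of the additive group N.
- There are functions φ: G×G→Z, ψₙ: G→N and χₙ: G→V for n≥1.

For x∈N put ε(x)v = v + x·v + (2x)·v, so that ε(0) is the identity. We impose the identities

$$\varphi(g,1)=0,\qquad \psi_n(1)=0,\qquad \chi_n(1)=0,\tag{1}$$

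$$\partial\psi_n(g)=\varphi(g,g^{2^n}),\tag{2}$$

$$\varepsilon(\psi_n g)\,\varepsilon(\psi_n h)\big(\chi_n(gh)+\chi_n(g)+\chi_n(h)\big)=0.\tag{3}$$

All operations preserve neutral elements, so 𝒲 is pointed. The forgetful functor to Grp⁴ preserves limits and reflects isomorphisms, so 𝒲 is protomodular. Being a variety, it is semi-abelian.

Let ℱ consist of the algebras with ∂ injective. For any w, put K=ker ∂, and let [K,V] be the span of the elements k·v−v with k∈K. The reflection of w into ℱ is

$$Lw=(G,\;N/K,\;Z,\;V/[K,V]),$$

and the kernel of w→Lw is Tw=(1,K,0,[K,V]).

In characteristic 2, an operator σ with σ³=1 satisfies (σ−1)⁴=σ−1. Thus [K,[K,V]]=[K,V], and LTw=0. So ℱ is torsion-free in 𝒲, with torsion class {w : Lw=0}. In particular ℱ satisfies (A).

Call g∈G *tame* if $g^{2^n}=1$ and χₙ(g)=0 for all large n. In an algebra of ℱ, a tame element also has ψₙ(g)=0 for large n, by (1) and (2). The elements of 2-power order in a nilpotent group form a subgroup. Hence, by (3), so do the tame elements. Define full subcategories:

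- 𝒳₁ consists of the algebras in ℱ in which every g∈G is tame.
- 𝒳₂ consists of those in 𝒳₁ with G abelian.
- 𝒳₃ consists of those in 𝒳₂ with V=0.

Replacing G by its tame subgroup is a coreflection ℱ→𝒳₁. So 𝒳₁ is closed in ℱ under colimits. It is also closed under finite limits and subobjects, and therefore inherits (A).

A finitely generated algebra in 𝒳₁ is finite. Indeed, G is a finitely generated nilpotent torsion group, hence finite. The functions φ, ψₙ, χₙ then take finitely many values altogether, so N, Z and finally V are finite.

Finite algebras are finitely presentable in 𝒳₁. Given a morphism from one into a filtered colimit, lift its finitely many values to some stage, lifting zeros to zeros. By tameness, the lift commutes with ψₙ and χₙ for all large n. The finitely many remaining equations hold at a later stage, and any two lifts eventually agree.

Thus 𝒳₁ is locally finitely presentable. The same arguments, within subvarieties of 𝒲, apply to 𝒳₂ and 𝒳₃.

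We identify a finite 2-group G of class at most 2 with the algebra (G,0,0,0). Put A=ℤ/2.

### 3.2 Covers that every functor preserves

**Lemma 5.** *Let U: 𝒳₁→𝒞 preserve finite limits, with 𝒞 homological. Then U sends each reduction $\mathbb Z/2^{k+1}\to\mathbb Z/2^k$ to a cover.*

The induction below is modelled on the T¹-lifting argument of Ran and Kawamata in deformation theory.

*Proof.* For k=0 the map splits. For k≥1, let B be the Heisenberg group over $\mathbb Z/2^k$:

$$B=(\langle y\rangle\times\langle c\rangle)\rtimes\langle x\rangle,\qquad yx=xyc,$$

where c is central and x, y, c have order $2^k$. Put $B'=B/\langle c^{2^{k-1}}\rangle$.

The map B→B′ is a morphism of split extensions of ⟨x⟩. On kernels it is the product of an identity with $\mathbb Z/2^k\to\mathbb Z/2^{k-1}$, so U sends it to a cover by induction. By (H1), UB→UB′ is a cover.

Since $(xy)^j=x^jy^jc^{j(j-1)/2}$, we have $(xy)^{2^k}=c^{2^{k-1}}$. So ⟨xy⟩ has order $2^{k+1}$ and contains the kernel of B→B′, which has order 2. Thus $\mathbb Z/2^{k+1}\to\mathbb Z/2^k$ is a pullback of B→B′. The functor U preserves this pullback. ∎

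### 3.3 The obstruction

**Proposition 6.** *Let U be a right adjoint from 𝒳₁ or 𝒳₂ to a semi-abelian category 𝒞. Suppose U sends every reduction $\mathbb Z/2^k\to A$ to a cover. Then UA=0.*

*Proof.* **Step 1: a fixed cover j: J→UA.** By (H1), the canonical map UA+UA→UA×UA is a cover. Pulling it back along the diagonal gives a cover h: H→UA.

Put ∇=[1,1] and ρ=[0,1], both maps H+H→H. The map (∇,ρ): H+H→H×H has components (1,0) and (1,1). These are the kernel and a section of the second projection, so (∇,ρ) is a cover. Pulling back along (0,1) shows that ρ restricts to a cover from J=ker ∇ to H. (This is the approximate subtraction of Bourn and Z. Janelidze.)

Let j: J→UA be the restriction of hρ. It is a cover.

**Step 2: finite test algebras.** Fix m≥1, and write abelian groups additively. Define

$$Y=\big((\mathbb Z/2^{m+1})^2,\ \mathbb F_3,\ \mathbb F_3,\ 0\big),\qquad \partial=\mathrm{id}.$$

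Call g *odd* if both its coordinates are odd. Set φ(g,g′)=1 if g is odd and g′≠0. Set ψₙ(g)=1 if g is odd and n≤m. All other values are 0. The identities hold, and Y∈𝒳₃.

Reduction modulo 2 gives a quotient in 𝒲,

$$Y\longrightarrow Y_m^\flat=(A^2,\mathbb F_3,0,0),$$

with kernel $M=(2G_Y,0,\mathbb F_3,0)$. Let D be the preimage of the diagonal under Y→A×A, with projection δ: D→A. It contains M.

Next define

$$D'=(G_D\times A,\ \mathbb F_3,\ \mathbb F_3,\ \mathbb F_4),\qquad \partial=\mathrm{id}.$$

The element 1∈N acts by a primitive cube root of unity, so ε(1)=0. The functions φ and ψₙ ignore the new coordinate. Put χₙ=0 for n≠m, and

$$\chi_m(g,i)=\begin{cases}i\in\mathbb F_2\subset\mathbb F_4&\text{if }\delta(g)=0,\\0&\text{if }\delta(g)=1.\end{cases}$$

Only (3) for n=m needs checking. If either argument has δ=1, one of the factors ε vanishes. On the subgroup δ=0, the function χₘ is additive. So D′∈𝒳₂.

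The projection π: D′→D has two sections,

$$s_0(g)=(g,0),\qquad s_1(g)=(g,\delta g),$$

both the identity on N and Z. They are morphisms because χₘ vanishes on their images. The morphism r: D′→A given by r(g,i)=i satisfies rs₀=0 and rs₁=δ.

The kernel of π is Kₘ=(A,0,0,𝔽₄). **In Kₘ, the function χₘ is nonzero on the nontrivial group element.** Write rₘ: Kₘ→A for the restriction of r.

The two sections agree on M. Their common image M′ is the kernel of the quotient D′→(A²,𝔽₃,0,𝔽₄) in 𝒲 given by (g,i)↦(δg,i). This quotient exists because ψₙ and χₙ depend only on (δg,i).

**Step 3: j factors through Urₘ for every m.** The congruences corresponding to M and M′ are subalgebras of Y² and D′². They are therefore equivalence relations in 𝒳₂, and U preserves them. Since 𝒞 is exact, we obtain short exact sequences

$$UM\to UY\to\bar Y,\qquad UM'\to UD'\to\bar D'.$$

Let $\bar D$ be the preimage of the diagonal under the induced map $\bar Y\to UA\times UA$. By pullback, $UD\to\bar D$ is a cover with kernel UM. By (H2), the maps π, s₀, s₁, r, δ induce maps $\bar\pi,\bar s_0,\bar s_1,\bar r,\bar\delta$ satisfying the same equations.

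As π maps M′ isomorphically onto M, (H3) shows that Uπ is a pullback of $\bar\pi$. Hence $\ker\bar\pi=UK_m$, and $\bar r$ restricts to Urₘ on it.

The two coordinate inclusions $\mathbb Z/2^{m+1}\to Y$ are morphisms, because the axes contain no odd element. They send the kernel of $\mathbb Z/2^{m+1}\to A$ into M. By the hypothesis and (H2), they induce two maps $UA\to\bar Y$. The resulting map $UA+UA\to\bar Y$ lies over UA×UA. It therefore restricts to $u:H\to\bar D$ with $\bar\delta u=h$.

Put $f=[\bar s_0u,\bar s_1u]:H+H\to\bar D'$. Then

$$\bar\pi f=u\nabla,\qquad \bar r f=h\rho.$$

So f maps J into UKₘ, and j factors through Urₘ.

**Step 4: conclusion.** Let F be left adjoint to U. The transpose j♯: FJ→A factors through every rₘ. Given a group element g of FJ, tameness provides m with χₘ(g)=0. Its image in Kₘ must then be neutral, so j♯(g)=0.

Hence j♯=0 and j=0. Since j is a cover, UA=0. ∎

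### 3.4 The three separations

**Part 1.** By Lemma 5 and Proposition 6, every right adjoint from 𝒳₁ to a semi-abelian category sends A to 0. It is therefore not faithful.

**Part 2.** The inclusion of a torsion-free subcategory is a faithful right adjoint. It preserves covers by (E1) and (E4). So Proposition 6 shows that 𝒳₂ fails (C).

To prove (B), define a category 𝒲′. An object is an algebra w∈𝒲 together with a presentation of G as the colimit of a sequence G₁→G₂→⋯ of abelian groups, such that:

- $2^kG_k=0$;
- χₙ vanishes on the image of $G_k$ whenever n≥k.

Morphisms include compatible maps of the sequences. A function on G or G² is a compatible family of functions on the $G_k$ or $G_k^2$. So 𝒲′ is equivalent to a variety with sorts $G_k$, N, Z, V. It is semi-abelian for the same reasons as 𝒲.

The forgetful functor Φ: 𝒲′→𝒲 preserves finite limits, because filtered colimits commute with them. The composite LΦ takes values in 𝒳₂.

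For x∈𝒳₂, define Ux∈𝒲′ by

$$G_k=\{g:\ g^{2^k}=1\text{ and }\chi_n(g)=0\text{ for all }n\ge k\}.$$

These are subgroups by (1)–(3), and their union is G. Every morphism Φw′→x lifts uniquely to w′→Ux. Hence LΦ is left adjoint to U. The counit is invertible, so U is fully faithful.

The functor Φ preserves pullbacks and sends the units of this adjunction to the units of L. Since L is semi-left-exact by (E4), so is LΦ. This proves (B).

**Part 3.** Let 𝒲₃ consist of the algebras in 𝒲 with V=0 and G abelian and 2-primary. It is coreflective in a subvariety of 𝒲, and closed under finite limits, subobjects and quotients. Hence it is semi-abelian. The torsion theory restricts to 𝒲₃, with torsion-free part 𝒳₃. Its torsion objects (1,N,0,0) are closed under subobjects, so it is hereditary.

By (E1), the exact completion of 𝒳₃ consists of the quotients of objects of 𝒳₃. In such a quotient, each group element g has ψₙ(g)=0 for all large n.

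Suppose A and A had a coproduct there, and let a₁, a₂ be the images of the generators. For every m, the coordinate inclusions $A\to Y_m^\flat$ induce a map sending ψₘ(a₁a₂) to 1. So ψₘ(a₁a₂)≠0 for all m, a contradiction. Thus (D) fails. ∎

## 4. Proof of Theorem 2

Let 𝒳 be regular Mal'tsev with binary coproducts, and let $\mathcal E=\mathcal X_{\rm ex/reg}$. The sign + denotes coproducts in 𝒳. A cospan A→e←B *generates* e if it factors through no proper subobject. Such a cospan is jointly epic.

For covers p: X→A and q: Y→B in 𝒳, put

$$Q(p,q)=(X+Y)/\Theta(p,q)\in\mathcal E.$$

This is the object proposed as the coproduct in [GL]. It comes with a cospan A→Q(p,q)←B.

**Lemma 7.**

1. *This cospan generates Q(p,q).*
2. *Let A→e←B be a cospan in ℰ, and Z→e a cover with Z∈𝒳. If the composites X→e and Y→e lift to Z, there is a unique map Q(p,q)→e under A and B.*
3. *Covers p′, q′ of X, Y induce a map Q(pp′,qq′)→Q(p,q) under A and B. It is invertible if and only if Eq(p′+q′) ≤ Θ(pp′,qq′).*

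*Proof.* 1. A subobject containing the cospan pulls back to a subobject of X+Y containing X and Y. This pullback lies in 𝒳, so it is all of X+Y.

2. The kernel pair R of Z→e lies in 𝒳. The lifts send Eq(p) and Eq(q) into R. Hence the induced map X+Y→Z sends Θ(p,q) into R. Uniqueness follows from part 1.

3. Write t=p′+q′, Θ=Θ(p,q) and Θ′=Θ(pp′,qq′). Both t and

$$\mathrm{Eq}(pp')+\mathrm{Eq}(qq')\to\mathrm{Eq}(p)+\mathrm{Eq}(q)$$

are coproducts of covers, hence covers. Thus tΘ′t°=Θ, where ° denotes the opposite relation, and t induces a cover of the quotients. This cover is invertible exactly when

$$\Theta'=t^\circ\Theta t=\mathrm{Eq}(t)\,\Theta'\,\mathrm{Eq}(t).$$

That is equivalent to Eq(t)≤Θ′. ∎

**Proof of part 1.** Let A,B∈𝒳 and fix covers p,q of them. Every cospan A→e←B receives a map from some Q(pp′,qq′). To see this, cover e by Z∈𝒳, take $X'=X\times_e Z$ and $Y'=Y\times_e Z$, and apply Lemma 7(2).

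If p,q are as in (S), all these objects are isomorphic to Q(p,q) under A and B. Hence Q(p,q) is a coproduct in ℰ.

Conversely, suppose A and B have a coproduct P in ℰ. Choose p,q with a map Q(p,q)→P under A and B. Any map under A and B from a generated object to P is invertible: it has a section under A and B, and that section cannot be a proper subobject. This applies to Q(p,q) and to every Q(pp′,qq′). By Lemma 7(3), p and q are as required in (S).

So (S) says exactly that pairs of objects of 𝒳 have coproducts in ℰ. Write these as ⊔. For arbitrary objects X/R and Y/R′ of ℰ, the coproduct is the coequalizer of the reflexive pair R⊔R′ ⇉ X⊔Y. This coequalizer exists because ℰ is exact Mal'tsev. ∎

**Proof of part 2.** Conditions (A) and (S) imply (D) by part 1, (E2) and (E3). Conversely, (D) implies (A), and then (S) by part 1. The last condition is equivalent to (D) by (E1) and (E4). ∎

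Part 3 needs a lemma, which we shall use again.

**Lemma 8.** *Let 𝒳 be complete, well-powered and regular, and suppose products of covers are covers. Then ℰ is complete and well-powered. The inclusion preserves products, and a product of covers Yᵢ→eᵢ with Yᵢ∈𝒳 is a cover.*

*Let A₁,A₂∈𝒳. Suppose there is a set 𝒮 of objects of ℰ such that every object generated by a cospan from A₁,A₂ embeds in a product of members of 𝒮. Then A₁ and A₂ have a coproduct in ℰ.*

*Proof.* Subobjects of Y/R inject into subobjects of Y. So ℰ is well-powered, and, by taking graphs, locally small.

Given eᵢ=Yᵢ/Rᵢ, put e=(∏Yᵢ)/(∏Rᵢ), with products formed in 𝒳. Two maps into e with the same components lift, after a cover by an object of 𝒳, to a pair of maps into ∏Yᵢ. This pair factors through ∏Rᵢ. So the projections e→eᵢ are jointly monic.

Given maps Z→eᵢ with Z∈𝒳, let Z′→Z be the wide pullback in 𝒳 of the covers $Z\times_{e_i}Y_i\to Z$. It is a pullback of their product, hence a cover. The map Z′→∏Yᵢ sends Eq(Z′→Z) into ∏Rᵢ, so it induces Z→e. For a general domain, cover it by such a Z and descend, using joint monicity. Thus e=∏eᵢ, which proves the first paragraph.

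Let Π be the product of the codomains of all cospans A₁→s←A₂ with s∈𝒮. Let Q be the least subobject of Π containing the induced cospan. Consider any cospan into an object e. Replacing e by a subobject, we may assume that it is generated, so e embeds in a product ∏sⱼ of members of 𝒮. There is a map Π→∏sⱼ under A₁ and A₂, and the preimage of e contains Q. This gives Q→e. It is unique because Q is generated. ∎

**Proof of part 3.** If (D) holds, ℰ is the required well-powered category. Conversely, let 𝒳 be torsion-free in a well-powered semi-abelian 𝒞. Then (A) holds, and ℰ⊂𝒞 is closed under subobjects. An object of ℰ generated by A₁,A₂∈𝒳 is a quotient of their coproduct in 𝒞. These quotients form a set up to isomorphism. Lemma 8 and the proof of part 1 give (S). ∎

## 5. Proof of Theorem 3

In each case it suffices to show that any two objects of 𝒳 have a coproduct in ℰ.

### 5.1 Cases 1 and 2

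Suppose p factors through every cover of A, and q through every cover of B. Then Q(p,q) is a coproduct by Lemma 7(2). Projective covers have this property, which proves case 1.

In case 2, choose λ such that 𝒳 is locally λ-presentable and A is λ-presentable. Given a cover X→A, write X as a λ-directed colimit of λ-presentable objects Xᵢ. Their images form a λ-directed family of subobjects with colimit A. So some Xᵢ→A is a cover.

Take the wide pullback of a representative set of covers of A with λ-presentable domain. It is a cover, and it factors through every cover of A. This proves case 2.

### 5.2 Topological algebras

A semi-abelian theory 𝕋 has a unique constant 0, a tuple α=(α₁,…,αᵣ) of binary terms, and a term β such that

$$\alpha_i(x,x)=0,\qquad \beta(\alpha(x,y),y)=x$$

[BJ]. The category 𝕋(Top) is complete, cocomplete and homological, and its covers are the open surjections [BC]. So products of covers are covers.

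Subobjects are subalgebras with a possibly finer algebra topology, so the category is well-powered. The identities above show that a homomorphism continuous at 0 is continuous. Since covers are open, the image of a neighbourhood of 0 is a neighbourhood of 0 in the categorical image.

A *polynomial* is a term with parameters.

**Lemma 9.** *Let 𝒰 be a filter on a 𝕋-algebra whose members contain 0. Suppose every polynomial f with f(0,…,0)=0 is continuous at 0 with respect to 𝒰. Then 𝒰 is the neighbourhood filter of 0 in an algebra topology.*

*Proof.* For U∈𝒰 put U[y]={x : αᵢ(x,y)∈U for all i}. The polynomials αᵢ(−,0) and β(−,0) show that the sets U[0] generate 𝒰.

For a term t and a fixed tuple y, substitute xⱼ=β(α(xⱼ,yⱼ),yⱼ). This expresses αᵢ(t(x),t(y)) as a polynomial in the α(xⱼ,yⱼ) that vanishes at 0. So every term is continuous for the filter bases U[y].

Continuity of β at (0,…,0,y) gives, for each U, some U′ with β(U′,…,U′,U′[y])⊂U[y]. Then U′[w]⊂U[y] for all w∈U′[y]. Hence the sets U[y] are neighbourhood bases of a topology. ∎

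First let 𝒳=𝕋(Top). Fix A₁,A₂∈𝒳 and an infinite cardinal λ at least |A₁|, |A₂| and the number of operations. Let 𝒮 be a representative set of the objects Y₀/R₀ of ℰ with |Y₀|≤λ.

Let e be generated by maps Aᵢ→e. By Lemma 8, it suffices to show that **the morphisms from e to members of 𝒮 are jointly monic**. We use a Löwenheim–Skolem argument.

Choose a cover q: Y→e with Y∈𝒳. Its kernel pair R may have a topology finer than that induced by Y². Put $B_i=A_i\times_eY$, and fix a neighbourhood $W_*$ of 0 in R.

**Step 1: a small subalgebra.** There are a subalgebra Y₀⊂Y and a filter base ℬ of symmetric neighbourhoods of 0 in R, both of size at most λ, with the following properties. Here R₀=R∩Y₀².

- (i) Some member of ℬ lies in $W_*$. Each W∈ℬ contains W′∘W′ for some W′∈ℬ.
- (ii) Let W∈ℬ, and let f be a polynomial of R with parameters in R₀ and f(0)=0. Then f(W′,…,W′)⊂W for some W′∈ℬ.
- (iii) For each (a,y)∈Bᵢ there is y₀∈Y₀ with (y,y₀)∈R. Given W∈ℬ, one can choose (y,y₀)∈W for all (a,y) in some neighbourhood of 0 in Bᵢ.

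We obtain these by closing under the requirements in ω stages. Each stage adds at most λ elements and neighbourhoods. This is clear for (i) and (ii).

For the first half of (iii), add one lift in Y of each a∈Aᵢ. For the second half, continuity of $B_i\times_{A_i}B_i\to R$ gives a neighbourhood O of 0 such that (a,y),(a,y′)∈O implies (y,y′)∈W. For each a in the projection of O, add one y₀ with (a,y₀)∈O.

By (ii) and Lemma 9, the sets W∩R₀ define an algebra topology on R₀. Give Y₀ the topology induced by the diagonal Y₀→R₀. By (i) and symmetry, the projections R₀→Y₀ are continuous. So R₀ is a reflexive relation in 𝒳, hence an equivalence relation. Put e₀=Y₀/R₀, which we may take to lie in 𝒮.

**Step 2: a relation from Y to Y₀.** On the algebra Γ=R∩(Y×Y₀), consider the filter base

$$\Gamma(W,U)=W\cap(U\times Y_0),$$

where W∈ℬ and U is a neighbourhood of 0 in Y. We check the hypothesis of Lemma 9.

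A polynomial of Γ vanishing at 0 has the form (x,x₀)↦(t(x,c),t(x₀,c₀)). Here (c,c₀) is a tuple in Γ and t(0,c)=t(0,c₀)=0. Given W and U, choose W′∈ℬ with W′∘W′⊂W. The map

$$x\longmapsto\big(t(x,c),t(x,c_0)\big)=t\big((x,x),(c,c_0)\big)$$

is continuous into R. So for x near 0 in Y, its value lies in W′ and its first coordinate lies in U.

By (ii), with parameters (c₀,c₀), we also have (t(x,c₀),t(x₀,c₀))∈W′ when the entries of (x,x₀) lie in a suitable member of ℬ. Composing the two pairs puts the value of the polynomial in Γ(W,U).

Thus Γ is a topological algebra. Its projection to Y is continuous by definition, and its projection to Y₀ is continuous by (i).

**Step 3: a morphism e→e₀.** Let u: Γ→e and u₀: Γ→e₀ be the maps induced by these projections. By (iii), Bᵢ→Y factors continuously through the image of Γ→Y. Since Bᵢ→Aᵢ is a cover, the image of u contains the generating cospan. So u is a cover.

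The kernel pair of u consists of pairs (y,y₀),(z,z₀)∈Γ with (y,z)∈R, with the pullback topology. For these, (y₀,z₀)∈R₀. If the three given pairs lie in W∈ℬ, then (y₀,z₀)∈W∘W∘W. By (i), the resulting map Eq(u)→R₀ is continuous. Hence u₀=gu for some g: e→e₀.

**Step 4: joint monicity.** In the calculus of relations g=u₀u°, so

$$\mathrm{Eq}(gq)=R\,\Gamma^\circ R_0\,\Gamma\,R.$$

The underlying set of this relation lies in R. For each W∈ℬ, it has a neighbourhood of 0 contained in the fivefold composite of W. By (i), it has one contained in $W_*$.

Suppose a pair Z⇉Y in 𝒳 is coequalized by gq for every morphism g from e to a member of 𝒮. The pair defines a homomorphism Z→R. This is continuous at 0, since $W_*$ was arbitrary. So q coequalizes the pair. Any pair of maps into e lifts to Y after a cover by an object of 𝒳, so joint monicity follows. This proves case 3 for 𝕋(Top).

Finally, let 𝒳′⊂𝕋(Top) be closed under products and subobjects. By (E1), its exact completion ℰ′ consists of the quotients in ℰ of objects of 𝒳′. It is closed under subobjects, and under products by Lemma 8. So ℰ′ is reflective in ℰ: send an object to its image in the product of its quotients lying in ℰ′. Therefore ℰ′ has binary coproducts. By (E2), all these completions are semi-abelian. ∎

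## 6. Proof of Theorem 4

Condition (D) implies (A), and (A) passes to full subcategories closed under finite limits and finite colimits. This proves one direction.

Conversely, let 𝒳 be small and satisfy (A). It has finite coproducts. It also has reflexive coequalizers, since the image of a reflexive pair is an equivalence relation. So it has all finite colimits. By (E2)–(E4), it is torsion-free in the essentially small exact homological category ℰ.

Put 𝒫=Pro(ℰ)=Lex(ℰ,Set)ᵒᵖ. We use the following standard facts [Ba, JJ].

- 𝒫 is complete, cocomplete and regular. The full embedding ℰ→𝒫 preserves finite limits and existing finite colimits.
- Cofiltered limits in 𝒫 commute with finite limits and finite colimits. In particular, a cofiltered limit of covers is a cover.
- For a cofiltered system (eᵢ) in ℰ and e∈ℰ, we have Hom(lim eᵢ,e)=colim Hom(eᵢ,e).
- Every diagram in 𝒫 indexed by a finite category is a cofiltered limit of such diagrams in ℰ.

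Jacqmin and Janelidze [JJ] show that pro-completion preserves semi-abelianness. Since ℰ need not be semi-abelian, we check directly, by the same levelwise method, that 𝒫 is. It is pointed and has coproducts.

*Exactness.* Write an equivalence relation R⇉P as a limit of reflexive graphs Rᵢ⇉Pᵢ in ℰ, with coequalizers Qᵢ. Each $R_i\to P_i\times_{Q_i}P_i$ is a cover, since ℰ is exact Mal'tsev. With Q=lim Qᵢ, the map $R\to P\times_QP$ is therefore a cover. It is also monic, hence invertible.

*Protomodularity.* Let a subobject S⊂P contain the kernel K and the section of a split epimorphism P⇄B. Represent S→P⇄B levelwise, with kernels Kᵢ. Let Iᵢ⊂Pᵢ be the image of Sᵢ, so that lim Iᵢ=S.

For each i, the maps K→Pᵢ and B→Pᵢ factor through Iᵢ. Hence so do Kⱼ→Pᵢ and Bⱼ→Pᵢ at some stage j. By (H1) in ℰ, so does Pⱼ→Pᵢ. Thus every P→Pᵢ factors through Iᵢ, and S=P.

So 𝒫 is semi-abelian. Let Pro(𝒳)⊂𝒫 consist of the cofiltered limits of objects of 𝒳. For P=lim eᵢ, the limit of the torsion sequences Teᵢ→eᵢ→Leᵢ is short exact. By the formula for Hom, every map from a cofiltered limit of torsion objects to an object of Pro(𝒳) is zero. Hence Pro(𝒳) is torsion-free in 𝒫.

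The object P embeds in ∏eᵢ. Choose covers Xᵢ→eᵢ with Xᵢ∈𝒳. Products are cofiltered limits of finite products, so ∏Xᵢ→∏eᵢ is a cover with domain in Pro(𝒳). Pulling back gives a cover of P by a torsion-free object. By Theorem 2(2), Pro(𝒳) satisfies (D).

Finally, the full embedding of 𝒳 in its pro-completion preserves finite limits and finite colimits. ∎

## References

- [Ba] M. Barr, Representation of categories, *J. Pure Appl. Algebra* 41 (1986), 113–137.
- [BB] F. Borceux and D. Bourn, *Mal'cev, Protomodular, Homological and Semi-Abelian Categories*, Kluwer, 2004.
- [BC] F. Borceux and M. M. Clementino, Topological semi-abelian algebras, *Adv. Math.* 190 (2005), 425–453.
- [BG] D. Bourn and M. Gran, Torsion theories in homological categories, *J. Algebra* 305 (2006), 18–47.
- [BJ] D. Bourn and G. Janelidze, Characterization of protomodular varieties of universal algebras, *Theory Appl. Categ.* 11 (2003), 143–147.
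- [DA] M. Duckerts-Antoine, Fundamental group functors in descent-exact homological categories, arXiv:1604.03287.
- [GL] M. Gran and S. Lack, Semi-localizations of semi-abelian categories, arXiv:1405.1092; published in *J. Algebra* 454 (2016).
- [Gr] M. Gran, Semi-abelian exact completions, *Homology Homotopy Appl.* 4 (2002), 175–189.
- [JJ] P.-A. Jacqmin and Z. Janelidze, On stability of exactness properties under the pro-completion, *Adv. Math.* 377 (2021), 107484.
- [Ma] S. Mantovani, Semilocalizations of exact and lextensive categories, *Cahiers Topologie Géom. Différentielle Catég.* 39 (1998), 27–44.
- [Ru] W. Rump, Almost abelian categories, *Cahiers Topologie Géom. Différentielle Catég.* 42 (2001), 163–225.
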